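\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\def\X{\mathcal X}
\def\C{\mathcal C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{{\bf E}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the universality of Bayesian mixture predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence over a finite alphabet is drawn from an unknown member of an arbitrary set $\C$ of process measures, and its symbols are to be forecast one at a time under log loss. Ryabko proved that every predictor is matched, in asymptotic average loss and on all of $\C$, by a mixture of countably many members of $\C$, and that some such mixture is minimax. We give a short elementary proof of both statements. For each time horizon we fit a finite mixture, by approximate maximum likelihood, to a list of words that imitates the given predictor; expanding one product shows that the fit loses at most four bits to that predictor. A separate argument shows that the excess cumulative loss of a single mixture can be made to grow arbitrarily slowly. This improves the known logarithmic upper bound and matches the known lower bound.
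\end{abstract}

\section{Introduction}

Symbols $x_1,x_2,\dots$ from a finite alphabet $\X$ arrive one by one, and before each arrival a forecaster announces a probability distribution for it. The symbols follow an unknown law $\mu$ on $\X^\infty$. All that the forecaster knows is that $\mu$ lies in a given set $\C$. Nothing is assumed about this set: it need not be parametrized or measurable, and its members may have any dependence structure. A natural forecaster is the Bayesian one, which puts a prior on $\C$ and conditions on the past. Can anything be lost by considering only forecasters of this kind?

Ryabko \cite[Theorem~1]{R17} showed that, for asymptotic average log loss, nothing is lost, even if the prior must be discrete. Every predictor is matched on all of $\C$ by a countable mixture of members of $\C$, and some such mixture attains the minimax loss.

{\bf The main contribution} of this note is a much shorter proof of that theorem in its full generality (Section~\ref{s:main}). The proof makes one choice for each horizon, that of a mixture whose likelihood on a certain list of words is at least half the best possible. It then uses only Jensen's inequality, the bound $(1+1/N)^N\le e$, and the fact that $\sum_i a_i\le\prod_i(1+a_i)$ for $a_i\ge0$.

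As a complement, Section~\ref{s:rates} takes up the question about rates with which \cite{R17} ends. We show that the excess cumulative loss of a mixture over a given predictor can be kept below $\theta(n)+3$, for any prescribed nonnegative $\theta(n)\to\infty$. The proof of the main theorem does not depend on that section.

\medskip
\noindent{\bf Related work.}
The case of zero minimax loss was settled in \cite{R10}, and the general case in \cite{R17}. The construction of \cite{R17} was refined in \cite{R18,R19} to give an excess cumulative loss of $8\log n+O(\log\log n)$, and the monograph \cite[Corollary~4.1]{R20} derives the minimax statement from this bound. These are the only earlier proofs known to us, and they rest on greedy coverings of $\X^n$. We keep their outer frame, which is to treat each horizon separately, to sum over horizons with weights, and to mix along a minimizing sequence of predictors. What we replace is the argument for a fixed horizon, which is nearly all of the work.

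The idea behind the replacement is classical. At a maximum likelihood mixture, the derivative of the likelihood in the direction of any component is nonpositive \cite{Lindsay}. Correspondingly, the reverse information projection $\hat\nu$ of a distribution $\rho$ on a convex set satisfies $\E_\mu(\rho/\hat\nu)\le1$ for every $\mu$ in the set. This is due to Li \cite{Li} and is central to the theory of e-values \cite{GHK}; versions for approximate projections are studied in \cite{LGH}. Inequality~\eqref{eq:key} below is a crude form of it. By settling for a constant larger than 1 we get it in one line and for an actual finite mixture, without taking a closure, a limit or a derivative. For a single horizon, domination by limits of mixtures also follows from Csisz\'ar's Pythagorean inequality \cite{Csiszar}; see \cite{Komaki} for a related complete class theorem. None of these results is used in the proofs below.

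\section{Preliminaries}\label{s:pre}

Logarithms are to base 2, and $\N=\{1,2,\dots\}$. Let $\mathcal P$ be the set of Borel probability measures on $\X^\infty$. A predictor is an element of $\mathcal P$, its forecasts being its conditional probabilities. We write $x_{1..n}$ for $x_1,\dots,x_n$. For a finite word $x$, the probability that the sequence starts with $x$ is denoted $\mu(x)$.

For a nonempty set $\C\subset\mathcal P$, let $\conv\C$ be the set of its finite convex combinations. A {\em countable mixture over $\C$} is a measure $\sum_{k\in\N}v_k\mu_k$, where the $\mu_k\in\C$ need not be distinct, $v_k>0$ and $\sum_k v_k=1$.

The expected cumulative loss of $\rho$ on $\mu$ up to time $n$ is
$$
 d_n(\mu,\rho):=\sum_{x\in\X^n}\mu(x)\log\frac{\mu(x)}{\rho(x)}\in[0,\infty].
$$
Terms with $\mu(x)=0$ are zero, and terms with $\mu(x)>0=\rho(x)$ are infinite. Since the logarithm is increasing, for $\phi,\nu\in\mathcal P$ and $w>0$,
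\begin{equation}\label{eq:dom}
 \phi\ge w\nu\quad\text{implies}\quad d_n(\mu,\phi)\le d_n(\mu,\nu)+\log(1/w).
\end{equation}

\begin{definition}
The asymptotic average loss, its worst case over $\C$, and the minimax loss are
$$
 D(\mu,\rho):=\limsup_{n\to\infty}\frac1n d_n(\mu,\rho),\qquad
 D(\C,\rho):=\sup_{\mu\in\C}D(\mu,\rho),\qquad
 V_\C:=\inf_{\rho\in\mathcal P}D(\C,\rho).
$$
\end{definition}
The uniform i.i.d.\ predictor shows that $V_\C\le\log|\X|$.

\section{Main result}\label{s:main}

\begin{theorem}[Ryabko \cite{R17}]\label{th:main}
Let $\C\subset\mathcal P$ be any nonempty set.
\begin{itemize}
\item[(a)] For every $\rho\in\mathcal P$, some countable mixture $\phi$ over $\C$ satisfies $D(\mu,\phi)\le D(\mu,\rho)$ for all $\mu\in\C$.
\item[(b)] Some countable mixture $\phi$ over $\C$ satisfies $D(\C,\phi)=V_\C$.
\end{itemize}
\end{theorem}

The idea is to pretend that the data come from $\rho$ and to fit a mixture $\nu$ to them. If $\nu$ were much worse than $\rho$ on some $\mu\in\C$, then the sum $\sum_x\mu(x)\rho(x)/\nu(x)$ would be large. This sum is symmetric in $\mu$ and $\rho$. Read the other way, it says that $\mu/\nu$ is large on average over data from $\rho$. Adding a little of $\mu$ to $\nu$ would then greatly improve the fit, which is impossible if the fit was nearly the best.

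\begin{proof}
{\em Step 1: one horizon.} Fix $\rho$ and $n$. We find $\nu_n\in\conv\C$ such that
\begin{equation}\label{eq:four}
 d_n(\mu,\nu_n)\le d_n(\mu,\rho)+4\quad\text{for all }\mu\in\C.
\end{equation}
Let $A$ be the set of words in $\X^n$ that have positive probability under some member of $\C$, and let $N:=|A|$. Form a list $y_1,\dots,y_m$ by writing each $x\in A$ exactly $\lfloor N\rho(x)\rfloor+1$ times. Then each $x\in A$ occurs more than $N\rho(x)$ times, and $m\le2N$.

The likelihood $L(\nu):=\prod_{i=1}^m\nu(y_i)$ is at most 1. It is positive for some $\nu\in\conv\C$: for each $x\in A$ take a member of $\C$ that is positive on $x$, and average. So we can choose $\nu_n\in\conv\C$ with
$$
 L(\nu_n)\ge\tfrac12\sup_{\nu\in\conv\C}L(\nu)>0.
$$
In particular, $\nu_n$ is positive on $A$. For any $\mu\in\C$ the measure $\nu':=(N\nu_n+\mu)/(N+1)$ is also in $\conv\C$, and therefore
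\begin{equation}\label{eq:key}
 \sum_{x\in A}\frac{\mu(x)\rho(x)}{\nu_n(x)}
 \le\sum_{i=1}^m\frac{\mu(y_i)}{N\nu_n(y_i)}
 \le\prod_{i=1}^m\left(1+\frac{\mu(y_i)}{N\nu_n(y_i)}\right)
 =\left(1+\frac1N\right)^m\frac{L(\nu')}{L(\nu_n)}
 \le 2e^2<16.
\end{equation}
If $d_n(\mu,\rho)=\infty$, then \eqref{eq:four} is trivial. Otherwise, since $\mu(A)=1$, Jensen's inequality and \eqref{eq:key} give
$$
 d_n(\mu,\nu_n)-d_n(\mu,\rho)=\E_\mu\log\frac{\rho(x_{1..n})}{\nu_n(x_{1..n})}\le\log16=4.
$$

{\em Step 2: all horizons.} The measure $\phi:=\sum_{n\in\N}\frac{1}{n(n+1)}\nu_n$ is a countable mixture over $\C$. By \eqref{eq:dom} and \eqref{eq:four}, for all $\mu\in\C$ and $n\in\N$,
\begin{equation}\label{eq:rate}
 d_n(\mu,\phi)\le d_n(\mu,\rho)+\log\big(n(n+1)\big)+4.
\end{equation}
Dividing by $n$ and taking upper limits proves (a).

{\em Step 3: the minimax loss.} Choose $\rho_j\in\mathcal P$ with $D(\C,\rho_j)\le V_\C+1/j$, and put $\rho:=\sum_{j\in\N}2^{-j}\rho_j$. By \eqref{eq:dom}, $D(\C,\rho)\le D(\C,\rho_j)$ for every $j$. The mixture that (a) provides for this $\rho$ thus satisfies $V_\C\le D(\C,\phi)\le D(\C,\rho)\le V_\C$, which proves (b).
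\end{proof}

For comparison, the proofs in \cite{R17,R18} cut the range of $\log(\mu/\rho)$ into levels, cover $\X^n$ greedily at each level, and count the sets needed to cover most of it. The words left uncovered require an additional regularizing mixture, and the errors are then controlled by extracting subsequences or by tuning the number of levels. None of these steps is needed here, because \eqref{eq:key} bounds the expectation of the ratio $\rho/\nu_n$ itself and leaves no exceptional set. The bound \eqref{eq:rate} also lowers the leading term $8\log n$ of \cite{R18} to $2\log n$, and it does not depend on the alphabet.

\section{Convergence rates}\label{s:rates}

It is shown in \cite{R18,R19} that the excess loss in \eqref{eq:rate} cannot in general be replaced by a constant; we recall the example in Section~\ref{s:ex}. Whether a term of order $\log n$ is necessary is left open in \cite{R18}. The next theorem shows that it is not.

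\begin{theorem}\label{th:slow}
Let $\C\subset\mathcal P$ be nonempty, let $\rho\in\mathcal P$, and let $\theta:\N\to[0,\infty)$ tend to infinity. Then there is a countable mixture $\phi$ over $\C$ such that
$$
 d_n(\mu,\phi)\le d_n(\mu,\rho)+\theta(n)+3\quad\text{for all $\mu\in\C$ and $n\in\N$.}
$$
\end{theorem}

The logarithm in \eqref{eq:rate} is the price of using a new mixture for every horizon. To avoid it we make one mixture serve all horizons up to a given $T$. The tools are Ville's maximal inequality \cite{Ville}, whose proof we include, and the following case of Sion's minimax theorem \cite{Sion}. Let $K$ and $Q$ be nonempty convex subsets of a Euclidean space, with $K$ compact. If $F:K\times Q\to\R$ is continuous and concave in the first argument, and continuous and convex in the second, then $\inf_Q\sup_K F=\sup_K\inf_Q F$.

\begin{proof}
Fix $T\in\N$, and let $A$ be the set of words in $\X^T$ that have positive probability under some member of $\C$. Represent each $\nu\in\conv\C$ by the vector $(\nu(x))_{x\in A}$; the probabilities of shorter words are linear functions of this vector. Let $Q$ be the set of those vectors that have all coordinates positive. It is convex and, as in Step~1 above, nonempty. Its closure $K$ is compact and convex. Every $\mu\in\C$ is represented in $K$, because $(1-\epsilon)\mu+\epsilon\nu\in Q$ for $\nu\in Q$ and $0<\epsilon<1$.

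For $\nu\in Q$, $x\in A$ and $q\in K$ define
$$
 g_\nu(x):=\max_{0\le n\le T}\log\frac{\rho(x_{1..n})}{\nu(x_{1..n})},\qquad
 F(q,\nu):=\sum_{x\in A}q(x)g_\nu(x).
$$
Terms with $\rho(x_{1..n})=0$ are omitted from the maximum, and the term $n=0$ is zero. Thus $g_\nu(x)$ is finite and nonnegative, and it is continuous and convex in $\nu$. Since $F$ is linear in $q$, the minimax theorem applies.

Let $t\ge0$. For each $x\in A$ with $g_\nu(x)>t$, take its shortest prefix $u$ with $\rho(u)>2^t\nu(u)$. The distinct words $u$ so obtained define disjoint cylinders, so
$$
 \nu(g_\nu>t)\le\sum_u\nu(u)\le2^{-t}\sum_u\rho(u)\le2^{-t}.
$$
Integrating over $t$ gives $F(\nu,\nu)\le\log e$. Given $q\in K$, every $\nu\in Q$ close enough to $q$ satisfies $q\le\frac43\nu$ in each coordinate, and then $F(q,\nu)\le\frac43F(\nu,\nu)$. Hence
$$
 \inf_{\nu\in Q}\sup_{q\in K}F(q,\nu)=\sup_{q\in K}\inf_{\nu\in Q}F(q,\nu)\le\tfrac43\log e<2.
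$$
So there is $\nu^T\in\conv\C$, positive on $A$, with $F(\mu,\nu^T)\le2$ for all $\mu\in\C$. If $n\le T$ and $d_n(\mu,\rho)$ is finite, then $d_n(\mu,\nu^T)-d_n(\mu,\rho)\le F(\mu,\nu^T)$ by the definition of $F$. Consequently,
\begin{equation}\label{eq:two}
 d_n(\mu,\nu^T)\le d_n(\mu,\rho)+2\quad\text{for all $\mu\in\C$ and $n\le T$.}
\end{equation}

Now choose $T_1<T_2<\cdots$ such that $\theta(n)\ge j$ whenever $n>T_j$, and put $\phi:=\sum_{j\in\N}2^{-j}\nu^{T_j}$. Given $n$, let $j$ be the least index with $n\le T_j$. Then $j\le\theta(n)+1$, and \eqref{eq:dom} and \eqref{eq:two} give
$$
 d_n(\mu,\phi)\le d_n(\mu,\rho)+2+j\le d_n(\mu,\rho)+\theta(n)+3
$$
for every $\mu\in\C$.
\end{proof}

\section{Examples}\label{s:ex}

\noindent{\bf Deterministic sequences.}
Suppose that $\C$ consists of Dirac measures. Then the fit in Step~1 is explicit. Every distribution on $A$ comes from a finite mixture, so the likelihood is maximized by the empirical distribution of the list:
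$$
 \nu_n(x)=\frac{\lfloor N\rho(x)\rfloor+1}{m}\ge\frac{\rho(x)}2,\qquad x\in A.
$$
The mixture gives this weight to one sequence of the class that starts with $x$. For instance, take the binary sequences in which 1 has limiting frequency $1/3$, as in \cite{R17}, and let $\rho$ be i.i.d.\ Bernoulli$(1/3)$. We obtain a countable mixture of such sequences whose asymptotic average loss on the whole class is at most the binary entropy of $1/3$.

\medskip
\noindent{\bf Sequences that end in zeros.}
This example, from \cite{R18}, shows that the condition $\theta(n)\to\infty$ in Theorem~\ref{th:slow} is necessary. Let $\C$ consist of the Dirac measures on binary sequences with finitely many 1s. Let $\rho$ be uniform i.i.d., so that $d_n(\mu,\rho)=n$ for all $\mu\in\C$. For any mixture $\phi$ over $\C$, dominated convergence gives $\epsilon_n:=\phi(x_n=1)\to0$. One of the $2^{n-1}$ words of length $n$ that end in 1 has $\phi$-probability at most $2^{1-n}\epsilon_n$. Extending this word by zeros shows that
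$$
 \sup_{\mu\in\C}\big(d_n(\mu,\phi)-d_n(\mu,\rho)\big)\ge\log(1/\epsilon_n)-1\to\infty.
$$

\section{Discussion}

The proof of Theorem~\ref{th:main} explains why the set $\C$ needs no structure. At each horizon there are finitely many words, and the fit is only asked to come within a factor of two of a supremum. The proof also says where a good prior comes from: to compete with a predictor, fit the model to the data that this predictor expects to see. This is not an efficient algorithm, since the list can be exponentially long.

Theorem~\ref{th:slow} and the last example determine the worst-case price of using a mixture: it can be unbounded, but its growth can be made as slow as one wishes. It would be interesting to characterize the sets $\C$ for which it is bounded for every $\rho$.

\end{document}
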